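\documentclass[12pt]{amsart}
\usepackage{times}
\usepackage{amsfonts}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage[margin=1.1in]{geometry}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{result}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\begin{document}

\title[Free entropy and relative property T]{Every irreducible rigid inclusion
and\\ every $w$-rigid factor is strongly $1$-bounded}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $N\subset M$ be an inclusion of tracial von Neumann algebras with relative
property T, where $N$ is diffuse. We prove that the $1$-bounded entropy of $N$
in the presence of $M$ is finite when $N'\cap M$ is a factor, when $M$ is a
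factor in which $N$ is quasi-regular, and whenever the inclusion comes from a
pair of groups. With no assumption on centers, if $N$ is quasi-regular then
every finite generating set of $M$ has free entropy dimension at most $1$. The
proof recovers the microstates of $N$ from one fixed semicircular perturbation
of finitely many elements of $M$, and then counts them by sphere packing. This
extends the theorems of Jung and Shlyakhtenko and of Hayes, Jekel and
Kunnawalkam Elayavalli, which treat the case $N=M$.
\end{abstract}

\maketitle

\section*{Introduction}

Voiculescu's free entropy dimension $\delta_0(X)$ \cite{V2,V3} records how fast
the covering numbers of the microstate spaces of a selfadjoint tuple $X$ grow as
the scale shrinks. It is not an invariant of the von Neumann algebra generated
by $X$, as the recent isomorphism of the free group factors shows
\cite{OpenAI,Sh-iso}. It is an invariant for Jung's strongly $1$-bounded
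algebras \cite{J-bounded}. Hayes \cite{Hayes} characterized these by the
finiteness of a number $h(M)$, the $1$-bounded entropy. He also attached an
entropy $h(N:M)$ to an inclusion $N\subset M$. It counts the unitary orbits of
those microstates for $N$ which extend to $M$. We call the inclusion strongly
$1$-bounded if $h(N:M)<\infty$.

The link between these quantities and property T \cite{CJ} began with
computations of Voiculescu \cite{V-T} and of Ge and Shen \cite{GS} for
$SL_n(\mathbb Z)$, and with the bound of Connes and Shlyakhtenko \cite{CS} for
generators in the group algebra of a Kazhdan group. Jung and Shlyakhtenko
\cite{JS} proved that $\delta_0(X)\leq1$ for all finite generating sets of all
diffuse property T algebras, and left open whether such algebras are strongly
$1$-bounded. Hayes, Jekel and Kunnawalkam Elayavalli \cite{HJK} showed that they
are, provided that there is a finite Kazhdan tuple. This covers Kazhdan groups
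and property T algebras with finite dimensional center.

Much of deformation/rigidity theory rests on a weaker hypothesis, namely
relative property T, or rigidity, of an inclusion $N\subset M$
\cite{Popa-betti,Popa-strong}. We say that $M$ is \emph{$w$-rigid} if it has a
diffuse quasi-regular subalgebra $N$ with $N\subset M$ rigid. The known
approaches to strong $1$-boundedness run into difficulties here. The proof in
\cite{HJK} passes repeatedly from one scale to a finer one. At each step
rigidity improves the control on the Kazhdan tuple, which is then fed into the
next step. For an inclusion the input lies in $M$ while the output concerns only
$N$, so the step cannot be repeated. Indeed $h(M)$ may be infinite. The
cohomological approach \cite{Sh-sofic} applies to finitely presented sofic
groups with vanishing first $\ell^2$-Betti number. Finite presentation cannot be
dropped from it: Shlyakhtenko \cite{Sh-betti} has found a finitely generated
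sofic group with vanishing first $\ell^2$-Betti number whose von Neumann algebra
is $L(\mathbb F_2)$.

We show that relative property T is nevertheless enough.

\begin{result}
Let $N\subset M$ be a rigid inclusion of separable tracial von Neumann algebras,
with $N$ diffuse. Let $P$ be the von Neumann algebra generated by the
quasi-normalizer of $N$ in $M$.

\noindent\textup{(a)} Every finite selfadjoint tuple $X$ in $P$ satisfies
$\delta_0(X:M)\leq1$. In particular, every finite generating set $X$ of a
$w$-rigid algebra has $\delta_0(X)=1$ if the algebra embeds into $R^\omega$, and
$\delta_0(X)=-\infty$ otherwise.

\noindent\textup{(b)} If the center of $P$ has only finitely many atoms, then
$h(P:M)<\infty$. In particular, $h(N:M)<\infty$ whenever $N'\cap M$ is a factor,
and every $w$-rigid factor is strongly $1$-bounded.

\noindent\textup{(c)} If $H$ is an infinite subgroup of a countable group $G$
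and the pair $(G,H)$ has relative property T, then $h(L(H):L(G))<\infty$. If in
addition $H$ is normal, or only wq-normal, then $L(G)$ is strongly $1$-bounded.
\end{result}

For $N=M$, part (a) is the theorem of \cite{JS}. The main theorem of \cite{HJK}
for diffuse algebras is the case $N=M$ of Corollary~\ref{cor:explicit}(b) below.
Note that in (c) the subgroup $H$ is not assumed to be finitely generated, to be
amenable, or to lie in a Kazhdan subgroup of $G$. The bounds are also explicit.
Suppose that $P$ is a factor and that a $d$-tuple $F$ in $M$ witnesses rigidity
with constant $\delta$, in the sense of Corollary~\ref{cor:explicit}(a). Then
\[
h(P:M)\leq\frac d2\log^+\frac{2\|F\|_2^2}{\delta^2}.
\]
Moreover, rigidity is only needed relative to a subalgebra of finite entropy. We
do not remove the condition on atoms in (b). Already for $N=M$ this is
equivalent to the open problem of whether $h\leq0$ for all property T factors;
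see Remark~\ref{rem:open}.

The arguments of \cite{JS,HJK} apply rigidity to two nearby embeddings into an
ultraproduct of matrix algebras. These become conjugate after a small projection
in the relative commutant is discarded, and nothing else is known about that
projection. We apply rigidity only once, inside the free product of $M$ with a
semicircular family $S$. There the relative commutant of $N$ is no larger than
it is in $M$. We find that $N$ intertwines into $W^*(F+\epsilon S)$, in the
sense of Popa \cite{Popa-strong}, away from a small \emph{central projection of
$P$}. When $P$ is a factor, nothing is discarded. A microstate for $F$, blurred
by random noise of the fixed size $\epsilon$, then determines the unitary orbit
of the microstate for $N$ to any precision, up to a negligible number of
choices. The number of orbits is therefore bounded by the volume comparison
which Shannon \cite{Shannon} used for the Gaussian channel. The observation that
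property T subfactors survive small semicircular perturbations goes back to
Brown \cite{Brown} and \cite[Remark 2.3]{JS}. For a different,
non-microstates, route to strong $1$-boundedness see \cite{Sh-sofic,MS}.

\section{Free Perturbations, Intertwiners, and Unitary Orbits}

In this section and the next, $(M,\tau)$ is a tracial von Neumann algebra with
separable predual, and $N$ and $B$ are unital von Neumann subalgebras with $N$
diffuse. For the theorem of the introduction one takes $B=\mathbb C$. An element
$a\in M$ quasi-normalizes $N$ if there are $a_1,\ldots,a_r\in M$ with
$Na\subset\sum a_iN$ and $aN\subset\sum Na_i$. These elements form a $*$-algebra
containing $N$ and $N'\cap M$. We denote its weak closure by $P$, and call $N$
quasi-regular if $P=M$. Tuples are finite and selfadjoint. For
$F=(y_1,\ldots,y_d)$ and a vector $\mu$ in a correspondence of $M$ we write
\[
\|F\|_2^2=\sum_j\|y_j\|_2^2,\qquad \|[F,\mu]\|^2=\sum_j\|y_j\mu-\mu y_j\|^2 .
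\]
The vector $\mu$ is tracial if
$\langle x\mu,\mu\rangle=\langle\mu x,\mu\rangle=\tau(x)$ for all $x\in M$.

We say that $N\subset M$ is \emph{rigid over $B$} if for every $t>0$ there are a
tuple $F$ in $M$ and $\delta>0$ with the following property. Whenever $\mu$ is a
tracial $B$-central vector in a correspondence of $M$ and $\|[F,\mu]\|<\delta$,
there is an $N$-central vector $\nu$ with $\|\mu-\nu\|^2<t$. A rigid inclusion
in the sense of \cite[Section 4]{Popa-betti} is rigid over $\mathbb C$.

\begin{notation}
Fix a sequence $(x_j)$ of selfadjoint generators of $M$ and cutoffs
$R_j>\|x_j\|$. Let $\Gamma(M;m,k)$ be the set of sequences $\xi=(\xi_j)$ in
$M_k^{sa}(\mathbb C)$ such that $\|\xi_j\|\leq R_j$ and every word of length at
most $m$ in $\xi_1,\ldots,\xi_m$ has normalized trace within $1/m$ of the trace
of the same word in $x_1,\ldots,x_m$. Any tuple $X$ under discussion is taken to
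be part of the generating sequence, and $\xi(X)$ is the corresponding part of
$\xi$. Put
\[
d_X(\xi,\xi')=\min_{u\in U(k)}\|u\xi(X)u^*-\xi'(X)\|_2 .
\]
Let $K_\eta$ denote the least number of open $\eta$-balls, with arbitrary
centers, needed to cover a set. Define
\[
h_\eta(X:M)=\inf_m\limsup_{k\to\infty}k^{-2}\log K_\eta(\Gamma(M;m,k),d_X),
\qquad h(B:M)=\sup_{X\subset B,\ \eta>0}h_\eta(X:M).
\]
Define $\mathbb K_\eta(X:M)$ like $h_\eta(X:M)$, but with the distance
$\|\xi(X)-\xi'(X)\|_2$, and set
\[
\delta_0(X:M)=\limsup_{\eta\to0}\frac{\mathbb K_\eta(X:M)}{|\log\eta|}.
\]
\end{notation}

Sufficiently accurate microstates for one generating sequence extend to any
larger one, so the choice of the sequence does not matter. If $X$ generates $M$,
then $\delta_0(X:M)=\delta_0(X)$ by \cite{J-packing}. The quantity $h(B:M)$
increases with $B$. For diffuse subalgebras it is the orbital form of Hayes's
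entropy in the presence of $M$, and $M$ is strongly $1$-bounded exactly when
$h(M)=h(M:M)<\infty$ \cite[Appendix A]{Hayes}. We shall use three facts about
diffuse subalgebras $A\subset M$, taken from
\cite[Proposition 3.2, Theorem 3.8, Appendix A]{Hayes}; see also
\cite[Section 2.3]{HJK}.
\begin{itemize}
\item[(H1)] If $A$ is hyperfinite, then $h(A:M)\leq0$.
\item[(H2)] $h(A:M)$ does not change if $A$ is replaced by the algebra generated
by its quasi-normalizer, or by the algebra generated by the unitaries $u\in M$
for which $uAu^*\cap A$ is diffuse.
\item[(H3)] $h(\bigvee A_\alpha:M)=\sup h(A_\alpha:M)$ for an increasing chain
$(A_\alpha)$.
\end{itemize}
We also fix a free ultrafilter $\omega$ on $\mathbb N$. If $m_i\to\infty$, every
sequence $\xi=(\xi^i)$ with $\xi^i\in\Gamma(M;m_i,k_i)$ determines a normal
trace-preserving embedding $\pi_\xi$ of $M$ into the finite factor
$\prod_\omega M_{k_i}(\mathbb C)$.

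\begin{notation}\label{not:Q}
Let $F=(y_1,\ldots,y_d)$ be a tuple in $M$ and let $\epsilon>0$. Let
$S=(s_1,\ldots,s_d)$ be a standard semicircular family, free from $M$, and put
\[
\widetilde M=M*W^*(S),\qquad Q=W^*(B,F+\epsilon S),\qquad
\Lambda=1+\frac{\|F\|_2^2}{d\epsilon^2}.
\]
As generating sequence for $\widetilde M$ we use $S$, with cutoff $3$, followed
by the generating sequence of $M$. Let
$\mathcal H=L^2(\langle\widetilde M,e_Q\rangle,\Tr)$ be the $L^2$-space of the
basic construction, viewed as a correspondence of $M$.

Call a closed subspace of $L^2(\widetilde M)$ \emph{finite} if it is an
$N$-$Q$ bimodule which is finitely generated as a Hilbert right $Q$-module. The
elements of $\widetilde M$ whose left action annihilates all finite subspaces
form a weakly closed left ideal. We write this ideal as $\widetilde M(1-z)$,
where $z=z(F,\epsilon)$ is a projection.
\end{notation}

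The Jones projection $e_Q$ is a tracial $B$-central vector of $\mathcal H$, and
$\|ye_Q-e_Qy\|^2=2\|y-E_Q(y)\|_2^2$ for $y\in M$. Compare $E_Q(y_j)$ with the
element $(1-\Lambda^{-1})(y_j+\epsilon s_j)$ of $Q$. Since $\tau(y_js_j)=0$, we
get
\begin{equation}\label{eq:displacement}
\|[F,e_Q]\|^2\leq2\Lambda^{-2}\|F\|_2^2+2(1-\Lambda^{-1})^2d\epsilon^2
=\frac{2\|F\|_2^2}{\Lambda}\leq2d\epsilon^2 .
\end{equation}

The next lemma is a form of Popa's intertwining technique
\cite[Section 2]{Popa-strong}. We give the proof because the location of $z$ is
essential for us.

\begin{lemma}\label{lem:z}
\textup{(a)} The projection $z$ belongs to the center of $P$.

\noindent\textup{(b)} Every $N$-central vector $\nu\in\mathcal H$ satisfies
$z\nu=\nu$.

\noindent\textup{(c)} For every $\rho>0$ there are $n\in\mathbb N$, a normal
$*$-homomorphism $\theta:N\to M_n(Q)$, not necessarily unital, and a partial
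isometry $v\in M_{1,n}(\widetilde M)$ such that
\[
xv=v\theta(x)\quad(x\in N),\qquad vv^*\leq z,\qquad
\tau(vv^*)>\tau(z)-\rho^2 .
\]
\end{lemma}

\begin{proof}
(a) Let $\mathcal L$ be a finite subspace and suppose that
$Na\subset\sum_{i=1}^ra_iN$. The closed span of $Na\mathcal L$ is an $N$-$Q$
bimodule inside the closure of $\sum a_i\mathcal L$. The latter is a finitely
generated right module, and projecting its generators shows that each of its
closed submodules is finitely generated. So $a\mathcal L$ lies in a finite
subspace. It follows that $(1-z)a$ annihilates all finite subspaces, that is,
$(1-z)az=0$. The quasi-normalizer is closed under adjoints, so $z$ commutes with
$P$.

As a correspondence of $M$, the space $L^2(\widetilde M)\ominus L^2(M)$ is a
multiple of the coarse correspondence. It has no nonzero $N$-central vector,
because $N$ is diffuse. Hence $z\in N'\cap\widetilde M=N'\cap M\subset P$.

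(b) Regard $\nu$ as a square integrable operator affiliated with
$\langle\widetilde M,e_Q\rangle$. For $c>0$ the projection
$f=1_{(c,\infty)}(\nu\nu^*)$ commutes with $N$ and has finite trace. Thus
$fL^2(\widetilde M)$ is an $N$-$Q$ bimodule of finite dimension over $Q$. There
are central projections $c_l\uparrow1$ in $Q$ such that each
$fL^2(\widetilde M)c_l$ is finitely generated \cite[Appendix A]{Vaes}. These
subspaces are finite, so $zf=f$. Letting $c\to0$ gives $z\nu=\nu$.

(c) For a finite subspace $\mathcal L$, choose a projection $p\in M_n(Q)$ and a
unitary map of right $Q$-modules $U:p\,L^2(Q)^{\oplus n}\to\mathcal L$. The left
action of $N$ defines a normal unital $*$-homomorphism $\theta:N\to pM_n(Q)p$
with $xU=U\theta(x)$. Let $\zeta_j$ be the image under $U$ of the $j$th column
of $p$. The row $\zeta=(\zeta_1,\ldots,\zeta_n)$ satisfies
$x\zeta=\zeta\theta(x)$ for $x\in N$. By uniqueness of the polar decomposition
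$\zeta=v|\zeta|$, the partial isometry $v$ satisfies the same relation. The
$\zeta_j$ generate $\mathcal L$, so $vv^*$ is the smallest projection of
$\widetilde M$ which acts as the identity on $\mathcal L$. The closed sum of two
finite subspaces is finite. The projections $vv^*$ therefore form an increasing
net with supremum $z$.
\end{proof}

Fix a diffuse abelian von Neumann subalgebra $D$ of $(1-z)M(1-z)$ with unit
$1-z$, taking $D=0$ if $z=1$. Then
\[
N_z=Nz\oplus D
\]
is a diffuse unital subalgebra of $M$. We now show that the restriction of a
microstate to $Q$ leaves very few possibilities for its unitary orbit on $N_z$.
The only ambiguity lies in the projection $v^*v$, which need not belong to
$M_n(Q)$. But it commutes with a diffuse subalgebra of a corner of $M_n(Q)$, so
a block diagonal estimate of the kind used in \cite{V3,Hayes} applies to it.

\begin{lemma}\label{lem:fibre}
Let $X$ be a tuple in $N_z$, let $\eta>0$, and let $m_i,k_i\to\infty$. Let
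$\mathcal D_i\subset\Gamma(\widetilde M;m_i,k_i)$ be nonempty sets whose
distinct members are at $d_X$-distance at least $\eta$. If the embeddings
$\pi_\xi$, $\xi\in\prod_i\mathcal D_i$, all agree on $Q$, then
\[
\lim_{i\to\omega}k_i^{-2}\log\#\mathcal D_i=0 .
\]
\end{lemma}

\begin{proof}
The sets $\mathcal D_i$ are finite by compactness. Suppose that the limit
exceeds some $\kappa>0$. Write $\mathcal M=\prod_\omega M_{k_i}(\mathbb C)$. Fix
$0<\rho<1$ with $9\rho(\sum_{x\in X}\|x\|^2)^{1/2}<\eta$, and take $n$, $\theta$
and $v$ from Lemma~\ref{lem:z}(c). On $n\times n$ matrices over a tracial algebra
we use the unnormalized trace $\tau_n=\Tr_n\otimes\tau$ and its $2$-norm, and we
apply embeddings entrywise. The projection $q=v^*v$ commutes with $\theta(N)$,
lies under $\theta(1)$, and has $\|q\|_2\leq1$.

Choose an integer $L$ with $n^2L^{-1}\log(3/\rho)<\kappa$. The functional
$\tau_n\circ\theta$ is normal and positive, with mass at most $n$. Since $N$ is
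diffuse, there are projections $p_1,\ldots,p_L\in N$ with sum $1$ and
$\tau_n(\theta(p_l))\leq n/L$. We have
\begin{equation}\label{eq:block}
q=\sum_{l=1}^L\theta(p_l)\,q\,\theta(p_l).
\end{equation}
As $\theta(p_l)\in M_n(Q)$, the projections $\pi_\xi(\theta(p_l))$ do not depend
on $\xi$. Lift them to mutually orthogonal projections
$p_l^i\in M_{nk_i}(\mathbb C)$ of rank at most $nk_i/L$. Let $W_i$ be the
$\|\cdot\|_2$-unit ball of the real vector space
$\bigoplus_lp_l^iM^{sa}_{nk_i}(\mathbb C)p_l^i$. This space has dimension at
most $n^2k_i^2/L$. So $W_i$ has a $\rho$-net with at most
$(3/\rho)^{n^2k_i^2/L}\leq e^{\kappa k_i^2}$ points.

Choose an $n\times n$ matrix $g$ of noncommutative polynomials whose value at
the generators of $\widetilde M$ is at distance less than $\rho$ from $q$ in
$\|\cdot\|_2$. For every $\xi\in\prod\mathcal D_i$, equation \eqref{eq:block}
shows that $\pi_\xi(q)$ is represented by a sequence in $\prod W_i$. Hence
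\[
\lim_{i\to\omega}\dist(g(\xi^i),W_i)<\rho .
\]
Apply this with each $\xi^i\in\mathcal D_i$ chosen to maximize the distance. We
find that, for $\omega$-almost every $i$, all points of $g(\mathcal D_i)$ lie
within $2\rho$ of the net. Also $\#\mathcal D_i>e^{\kappa k_i^2}$ for
$\omega$-almost every $i$. For these $i$ there are distinct
$\xi^i,\xi'^i\in\mathcal D_i$ with $\|g(\xi^i)-g(\xi'^i)\|_2\leq4\rho$. The
resulting embeddings $\pi$ and $\pi'$ satisfy
\[
\|\pi(q)-\pi'(q)\|_2\leq6\rho .
\]

Consider the contraction $w=\pi'(v)\pi(v)^*\in\mathcal M$. Since $\pi$ and
$\pi'$ agree on $Q$, for $x\in N$ we have
\[
w\pi(x)=\pi'(v)\pi(\theta(x))\pi(v)^*=\pi'(v\theta(x))\pi(v)^*=\pi'(x)w .
\]
Furthermore,
\[
\|w\|_2^2=\tau_n(\pi(q)\pi'(q))
=\tau_n(q)-\tfrac12\|\pi(q)-\pi'(q)\|_2^2\geq\tau(z)-19\rho^2 .
\]
Let $u_0$ be the partial isometry in the polar decomposition of $w$. It too
intertwines $\pi|_N$ with $\pi'|_N$. The projections $e=u_0^*u_0\leq\pi(z)$ and
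$e'=u_0u_0^*\leq\pi'(z)$ commute with $\pi(N)$ and $\pi'(N)$ respectively, and
their trace is at least $\|w\|_2^2$.

As $\mathcal M$ is a finite factor, $u_0$ extends to a partial isometry $u_1$
from $\pi(z)$ onto $\pi'(z)$. Selfadjoint elements of $\mathcal M$ with the same
distribution are unitarily conjugate. Applying this to a generator of $D$ with
support $1-z$ gives a partial isometry $u_2$ from $\pi(1-z)$ onto $\pi'(1-z)$
which carries $\pi|_D$ to $\pi'|_D$. Then $u=u_1+u_2$ is unitary, and for
$x\in N_z$,
\[
u\pi(x)u^*-\pi'(x)=u\pi(x)(\pi(z)-e)u^*-\pi'(x)(\pi'(z)-e').
\]
The right side has $2$-norm at most $2\sqrt{19}\,\rho\|x\|\leq9\rho\|x\|$. Thus
$\|u\pi(X)u^*-\pi'(X)\|_2<\eta$. Lifting $u$ to a sequence of unitary matrices
gives $d_X(\xi^i,\xi'^i)<\eta$ for $\omega$-almost every $i$, which is
impossible.
\end{proof}

\section{The Packing Estimate}

We keep Notation~\ref{not:Q}. Let $\mathbb B_k(r)$ be the $\|\cdot\|_2$-ball of
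radius $r$ about the origin in $(M_k^{sa}(\mathbb C))^d$, a Euclidean space of
dimension $dk^2$. We need the following form of asymptotic freeness.

\begin{lemma}\label{lem:free}
Let $m\in\mathbb N$. If $m'$ and $k$ are large enough, then for every
$\xi\in\Gamma(M;m',k)$ the set
\[
\{\sigma\in\mathbb B_k(\sqrt d):(\sigma,\xi)\in\Gamma(\widetilde M;m,k)\}
\]
has at least half the volume of $\mathbb B_k(\sqrt d)$.
\end{lemma}

\begin{proof}
Otherwise the conclusion fails for a sequence $\xi^i\in\Gamma(M;i,k_i)$ with
$k_1<k_2<\cdots$. A uniformly distributed point $\sigma^i$ of
$\mathbb B_{k_i}(\sqrt d)$ can be realized as a $d$-tuple of independent
normalized GUE matrices, multiplied by a random scalar which tends to $1$ in
probability. So its entries have norm at most $3$ with probability tending to
$1$. Independent GUE matrices are asymptotically free, in probability, from any
norm bounded deterministic family which converges in distribution
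\cite{V-free}, \cite[Section 5.4]{AGZ}. Hence
$(\sigma^i,\xi^i)\in\Gamma(\widetilde M;m,k_i)$ with probability tending to $1$,
a contradiction.
\end{proof}

The following estimate does not use rigidity. The role of rigidity will be to
make $z$ large.

\begin{theorem}\label{thm:packing}
For every tuple $F$ in $M$ and every $\epsilon>0$, the projection
$z=z(F,\epsilon)$ satisfies
\[
h(Pz\oplus\mathbb C(1-z):M)\leq h(N_z:M)\leq h(B:M)+\frac d2\log\Lambda .
\]
\end{theorem}

\begin{proof}
Suppose that $a$ quasi-normalizes $N$, with $a_1,\ldots,a_r$ as in the
definition. Since $z$ commutes with $a$ and with $N$, we have
$N_z\,az\subset\sum(za_iz)N_z$ and $az\,N_z\subset\sum N_z(za_iz)$. So $az$
quasi-normalizes $N_z$, and the first inequality follows from (H2).

For the second inequality we may assume that $h(N_z:M)>-\infty$ and
$h(B:M)<\infty$. Fix a tuple $X$ in $N_z$, a number $\eta>0$, and real numbers
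$c<h_\eta(X:M)$ and $b>h(B:M)$. It suffices to show that
$c\leq b+\frac d2\log\Lambda$. Let $B_1\subset B_2\subset\cdots$ be tuples which
together generate $B$.

For each $i$ choose $m_i\geq i$ so large that two things hold for all large $k$.
First, the conclusion of Lemma~\ref{lem:free} holds with $m=i$ and $m'=m_i$.
Second, $\Gamma(M;m_i,k)$ is covered by at most $e^{bk^2}$ balls of radius $1/i$
for $d_{B_i}$. Among these $k$ choose $k_i\geq i$ such that
$K_\eta(\Gamma(M;m_i,k_i),d_X)\geq e^{ck_i^2}$. A maximal $\eta$-separated subset
for $d_X$ then has at least $e^{ck_i^2}$ members, and one of the $d_{B_i}$-balls
contains at least $e^{(c-b)k_i^2}$ of them. Conjugating a microstate by a unitary
affects neither its membership in $\Gamma(M;m_i,k_i)$ nor its $d_X$-distance to
the others. We thus obtain $\mathcal C_i\subset\Gamma(M;m_i,k_i)$ with
$\#\mathcal C_i\geq e^{(c-b)k_i^2}$ such that, for distinct
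$\xi,\xi'\in\mathcal C_i$,
\begin{equation}\label{eq:code}
d_X(\xi,\xi')\geq\eta,\qquad\|\xi(B_i)-\xi'(B_i)\|_2\leq2/i .
\end{equation}

For $\xi\in\mathcal C_i$ put
\[
E_\xi=\{\xi(F)+\epsilon\sigma:(\sigma,\xi)\in\Gamma(\widetilde M;i,k_i)\}.
\]
By Lemma~\ref{lem:free}, the volume of $E_\xi$ is at least half that of
$\mathbb B_{k_i}(\epsilon\sqrt d)$. The points of $E_\xi$ are increasingly
accurate microstates for $F+\epsilon S$. So all the sets $E_\xi$ lie in a ball
$\mathbb B_{k_i}(r_i)$, where
\[
r_i^2\longrightarrow\|F+\epsilon S\|_2^2=\|F\|_2^2+d\epsilon^2
=d\epsilon^2\Lambda .
\]
Integrate $\sum_\xi1_{E_\xi}$ over this ball. We find a point $\phi_i$ which
belongs to $E_\xi$ for at least
\begin{equation}\label{eq:multiplicity}
\frac12\left(\frac{\epsilon\sqrt d}{r_i}\right)^{dk_i^2}e^{(c-b)k_i^2}
\end{equation}
members $\xi$ of $\mathcal C_i$. Let
\[
\mathcal D_i=\{(\epsilon^{-1}(\phi_i-\xi(F)),\xi):\xi\in\mathcal C_i,\
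\phi_i\in E_\xi\}\subset\Gamma(\widetilde M;i,k_i).
\]
This set is nonempty, and it is $\eta$-separated for $d_X$. Every embedding of
$\widetilde M$ coming from $\prod\mathcal D_i$ sends $F+\epsilon S$ to the class
of $(\phi_i)$. By \eqref{eq:code} these embeddings also agree on $B$. They
therefore agree on $Q$. Now Lemma~\ref{lem:fibre} and the lower bound
\eqref{eq:multiplicity} for $\#\mathcal D_i$ give
$c-b-\frac d2\log\Lambda\leq0$.
\end{proof}

Parts (a) and (b) of the theorem in the introduction are the case $B=\mathbb C$
of the next result.

\begin{theorem}\label{thm:main}
Suppose that $N\subset M$ is rigid over $B$ and that $h(B:M)<\infty$. Then for
every $t>0$ there is a central projection $z$ of $P$ with
\[
\tau(z)>1-t,\qquad h(Pz\oplus\mathbb C(1-z):M)<\infty .
\]
Moreover:

\noindent\textup{(a)} $\delta_0(X:M)\leq1$ for every tuple $X$ in $P$. If $P=M$
and $X$ generates $M$, then $\delta_0(X)=1$ when $M$ embeds into $R^\omega$, and
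$\delta_0(X)=-\infty$ when it does not.

\noindent\textup{(b)} If the center of $P$ has only finitely many atoms, then
$h(P:M)<\infty$. This applies whenever $N'\cap M$ is a factor.
\end{theorem}

\begin{proof}
Take $F$ and $\delta$ from the definition of rigidity for the given $t$. Choose
$\epsilon$ with $2d\epsilon^2<\delta^2$, and let $z=z(F,\epsilon)$. By
\eqref{eq:displacement} there is an $N$-central vector $\nu\in\mathcal H$ with
$\|e_Q-\nu\|^2<t$. By Lemma~\ref{lem:z}, $z$ is central in $P$ and
\[
\tau(1-z)=\|(1-z)e_Q\|^2=\|(1-z)(e_Q-\nu)\|^2<t .
\]
The first assertion now follows from Theorem~\ref{thm:packing}.

(a) Let $X$ be a $p$-tuple in $P$, let $0<t<1$, and take $z$ as above. Fix a
real number $h_0>h(Pz\oplus\mathbb C(1-z):M)$ and a bound $R$ for the cutoffs of
$X$, $Xz$ and $X(1-z)$. Below, $C$ denotes constants depending only on $p$ and
$R$. Given $0<\eta<1$, take $m$ large and then $k$ large, and let $\xi$ range
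over $\Gamma(M;m,k)$. Then
\[
\|\xi(X)-\xi(Xz)-\xi(X(1-z))\|_2<\eta .
\]

All the tuples $\xi(Xz)$ lie within $2\eta$ of the unitary orbits of at most
$e^{h_0k^2}$ of them. The group $U(k)$ has an $\eta$-net in operator norm with
at most $(C/\eta)^{k^2}$ points \cite{Szarek}. So these tuples are covered by
$e^{h_0k^2}(C/\eta)^{k^2}$ balls of radius $C\eta$.

The distribution of each entry of $X(1-z)$ gives mass more than $1-t$ to
$\{0\}$. Since $m$ is large, the corresponding matrix has at most $tk$
eigenvalues outside $(-\eta,\eta)$. It is therefore within $\eta$ of a matrix
$R\alpha\beta^*$, where $\alpha$ and $\beta$ are contractions of size
$k\times\lfloor tk\rfloor$. The pairs $(\alpha,\beta)$ form the unit ball of a
real normed space of dimension at most $4tk^2$. So the tuples $\xi(X(1-z))$ are
covered by $(3/\eta)^{4ptk^2}$ balls of radius $C\eta$. Altogether,
\[
\mathbb K_{C\eta}(X:M)\leq h_0+(1+4pt)\log(C/\eta).
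\]
Hence $\delta_0(X:M)\leq1+4pt$, and we let $t\to0$.

A generating tuple of a diffuse algebra which embeds into $R^\omega$ has
$\delta_0\geq1$ by \cite{J-hyperfinite}. If there is no embedding, the
microstate spaces are eventually empty. This completes the proof of (a).

(b) Take $t$ smaller than the trace of every atom of the center $Z(P)$. Then $z$
dominates all the atoms, so $Z(P)(1-z)$ is diffuse or zero. Use it as the
algebra $D$ in the definition of $N_z$. Then $P(1-z)$ commutes with $N_z$. We saw
in the proof of Theorem~\ref{thm:packing} that $Pz$ lies in the algebra
generated by the quasi-normalizer of $N_z$, so now all of $P$ does. By (H2) and
Theorem~\ref{thm:packing}, $h(P:M)\leq h(N_z:M)<\infty$. Finally,
$Z(P)\subset Z(N'\cap M)$, because $P$ contains both $N$ and $N'\cap M$.
\end{proof}

For groups the condition on the center can be removed. Recall that an infinite
subgroup $H\subset G$ is wq-normal \cite{Popa-cohom} if $G$ is reached from $H$
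by transfinitely repeating the operation
\[
K\mapsto\langle g\in G: gKg^{-1}\cap K\text{ is infinite}\rangle ,
\]
with unions taken at limit ordinals.

\begin{corollary}\label{cor:groups}
Let $H$ be an infinite subgroup of a countable group $G$, and suppose that
$(G,H)$ has relative property T. Then $h(L(H):L(G))<\infty$. If $H$ is wq-normal
in $G$, then $L(G)$ is strongly $1$-bounded.
\end{corollary}

\begin{proof}
Put $N=L(H)$ and $M=L(G)$. The inclusion $N\subset M$ is rigid
\cite[Proposition 5.1]{Popa-betti}. Let $V$ be the set of elements of $G$ with
finitely many $H$-conjugates. It is a subgroup normalized by $H$. The Fourier
coefficients of an element of $N'\cap M$ are square summable and invariant under
conjugation by $H$, so $N'\cap M\subset L(V)$. There are three cases.

If $V$ is finite, then $Z(P)\subset L(V)$ is finite dimensional, and
Theorem~\ref{thm:main}(b) applies.

If $V$ is infinite and locally finite, then $L(V)$ is diffuse, hyperfinite and
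normalized by $H$. So $h(N:M)\leq0$ by (H1) and (H2).

Otherwise $V$ has an infinite finitely generated subgroup $V_0$. Its centralizer
$H_0$ in $H$ has finite index in $H$. The algebra $L(H_0)$ is diffuse and
commutes with a diffuse abelian subalgebra of $L(V_0)$. So $h(L(H_0):M)\leq0$ by
(H1) and (H2). Since $H$ quasi-normalizes $L(H_0)$, another application of (H2)
gives $h(N:M)\leq0$.

If $H$ is wq-normal, transfinite induction with (H2) and (H3) gives
$h(M)=h(N:M)$.
\end{proof}

Theorem~\ref{thm:packing} also gives explicit bounds, under hypotheses which ask
only for the existence of a central vector.

\begin{corollary}\label{cor:explicit}
Let $F$ be a nonzero $d$-tuple in $M$ and let $\delta>0$.

\noindent\textup{(a)} Suppose that $P$ is a factor. Suppose also that every
correspondence of $M$ having a tracial $B$-central vector $\mu$ with
$\|[F,\mu]\|<\delta$ has a nonzero $N$-central vector. Then
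\[
h(P:M)\leq h(B:M)+\frac d2\log^+\frac{2\|F\|_2^2}{\delta^2}.
\]

\noindent\textup{(b)} Suppose that $P=M$, with arbitrary center. Suppose also
that every correspondence of $M$ having a unit vector $\mu$ with
$\|[F,\mu]\|<\delta$ has a nonzero $N$-central vector. Then
\[
h(M)\leq\frac d2\log\left(1+\frac{9\|F\|_2^2}{\delta^2}\right).
\]
\end{corollary}

\begin{proof}
(a) As $\epsilon$ varies, $\Lambda$ takes every value in $(1,\infty)$. If
$\Lambda>2\|F\|_2^2/\delta^2$, then $\mathcal H$ has a nonzero $N$-central vector
by \eqref{eq:displacement}. By Lemma~\ref{lem:z}, $z$ is a nonzero central
projection of $P$, so $z=1$. Apply Theorem~\ref{thm:packing} and take the
infimum over these $\Lambda$.

(b) Take $B=\mathbb C$ and $3\epsilon\sqrt d<\delta$. Since $z$ is central in
$M$, the space $(1-z)\mathcal H$ is a correspondence of $M$. By
Lemma~\ref{lem:z}(b) it has no nonzero $N$-central vector. Let $\mu=(1-z)e_Q$.
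As $y_j+\epsilon s_j$ commutes with $e_Q$,
\[
y_j\mu-\mu y_j=\epsilon\,\mu s_j-\epsilon\,(1-z)s_je_Q .
\]
Here $\|\mu s_j\|\leq2\|\mu\|$, and by freeness
$\|(1-z)s_je_Q\|^2=\tau(s_j(1-z)s_j)=\|\mu\|^2$. Hence
$\|[F,\mu]\|\leq3\epsilon\sqrt d\,\|\mu\|$. The hypothesis forces $\mu=0$, so
$z=1$. Apply Theorem~\ref{thm:packing} and let $3\epsilon\sqrt d$ increase to
$\delta$.
\end{proof}

\begin{remark}
By Theorem~\ref{thm:main}(a), a tuple with $\delta_0>1$ never generates a
$w$-rigid algebra. This applies to $W^*(X+\epsilon S)$ whenever $X$ has at least
two entries and $W^*(X)$ embeds into $R^\omega$, since $X+\epsilon S$ then has
finite free entropy. Such algebras can contain property T subfactors, and it was
noted in \cite{JS} that they do not have property T themselves. In another
direction, Corollary~\ref{cor:explicit}(a) with $N=M$ shows that a
$\mathrm{II}_1$ factor is strongly $1$-bounded if it has property T relative to
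a subalgebra which is amenable or strongly $1$-bounded.
\end{remark}

\begin{remark}\label{rem:open}
The strongest statement one could hope for is that $h(N:M)\leq0$ for every rigid
inclusion. We have neither proved nor disproved it. Theorem~\ref{thm:main}
leaves the finiteness of $h(P:M)$ undecided only when $Z(P)$ has infinitely many
atoms. By \cite[Proposition 1.2]{HJK}, finiteness in that case, even just for
$N=M$, is equivalent to the assertion that $h(M)\leq0$ for every $\mathrm{II}_1$
factor $M$ with property T.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AGZ} G. W. Anderson, A. Guionnet, and O. Zeitouni, \emph{An
introduction to random matrices}, Cambridge University Press, 2010.

\bibitem{Brown} N. P. Brown, \emph{Finite free entropy and free group factors},
Int. Math. Res. Not. (2005), no.~28, 1709--1715.

\bibitem{CJ} A. Connes and V. Jones, \emph{Property T for von Neumann algebras},
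Bull. London Math. Soc. \textbf{17} (1985), 57--62.

\bibitem{CS} A. Connes and D. Shlyakhtenko, \emph{$L^2$-homology for von Neumann
algebras}, J. Reine Angew. Math. \textbf{586} (2005), 125--168.

\bibitem{GS} L. Ge and J. Shen, \emph{On free entropy dimension of finite von
Neumann algebras}, Geom. Funct. Anal. \textbf{12} (2002), 546--566.

\bibitem{Hayes} B. Hayes, \emph{$1$-bounded entropy and regularity problems in
von Neumann algebras}, Int. Math. Res. Not. (2018), no.~1, 57--137.

\bibitem{HJK} B. Hayes, D. Jekel, and S. Kunnawalkam Elayavalli, \emph{Property
(T) and strong $1$-boundedness for von Neumann algebras}, arXiv:2107.03278.

\bibitem{J-packing} K. Jung, \emph{A free entropy dimension lemma}, Pacific J.
Math. \textbf{211} (2003), 265--271.

\bibitem{J-hyperfinite} K. Jung, \emph{The free entropy dimension of hyperfinite
von Neumann algebras}, Trans. Amer. Math. Soc. \textbf{355} (2003), 5053--5089.

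\bibitem{J-bounded} K. Jung, \emph{Strongly $1$-bounded von Neumann algebras},
Geom. Funct. Anal. \textbf{17} (2007), 1180--1200.

\bibitem{JS} K. Jung and D. Shlyakhtenko, \emph{Any generating set of an
arbitrary property T von Neumann algebra has free entropy dimension $\leq1$}, J.
Noncommut. Geom. \textbf{1} (2007), 271--279.

\bibitem{MS} B. Major and D. Shlyakhtenko, \emph{Establishing strong
$1$-boundedness via non-microstates free entropy techniques}, arXiv:2510.07558.

\bibitem{OpenAI} OpenAI, \emph{An isomorphism of the free group factors},
preprint, 2026.

\bibitem{Popa-betti} S. Popa, \emph{On a class of type $\mathrm{II}_1$ factors
with Betti numbers invariants}, Ann. of Math. \textbf{163} (2006), 809--899.

\bibitem{Popa-cohom} S. Popa, \emph{Some computations of $1$-cohomology groups
and construction of non-orbit-equivalent actions}, J. Inst. Math. Jussieu
\textbf{5} (2006), 309--332.

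\bibitem{Popa-strong} S. Popa, \emph{Strong rigidity of $\mathrm{II}_1$ factors
arising from malleable actions of $w$-rigid groups, I}, Invent. Math.
\textbf{165} (2006), 369--408.

\bibitem{Shannon} C. E. Shannon, \emph{Communication in the presence of noise},
Proc. IRE \textbf{37} (1949), 10--21.

\bibitem{Sh-sofic} D. Shlyakhtenko, \emph{Von Neumann algebras of sofic groups
with $\beta_1^{(2)}=0$ are strongly $1$-bounded}, arXiv:1604.08606.

\bibitem{Sh-iso} D. Shlyakhtenko, \emph{On the isomorphism of semicircular
algebras}, arXiv:2610.19590.

\bibitem{Sh-betti} D. Shlyakhtenko, \emph{Vanishing of the first $L^2$-Betti
number and $W^*$-equivalence}, arXiv:2612.45955.

\bibitem{Szarek} S. J. Szarek, \emph{Metric entropy of homogeneous spaces},
Banach Center Publ. \textbf{43} (1998), 395--410.

\bibitem{Vaes} S. Vaes, \emph{Rigidity results for Bernoulli actions and their
von Neumann algebras (after Sorin Popa)}, Ast\'erisque \textbf{311} (2007),
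237--294.

\bibitem{V2} D. Voiculescu, \emph{The analogues of entropy and of Fisher's
information measure in free probability theory, II}, Invent. Math. \textbf{118}
(1994), 411--440.

\bibitem{V3} D. Voiculescu, \emph{The analogues of entropy and of Fisher's
information measure in free probability theory, III}, Geom. Funct. Anal.
\textbf{6} (1996), 172--199.

\bibitem{V-free} D. Voiculescu, \emph{A strengthened asymptotic freeness result
for random matrices with applications to free entropy}, Int. Math. Res. Not.
(1998), no.~1, 41--63.

\bibitem{V-T} D. Voiculescu, \emph{Free entropy dimension $\leq1$ for some
generators of property T factors of type $\mathrm{II}_1$}, J. Reine Angew. Math.
\textbf{514} (1999), 113--118.

\end{thebibliography}

\end{document}
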